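# A short proof that a consistent scattering diagram cuts out a complete fan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reading proved that a consistent scattering diagram with minimal support cuts its ambient space into a complete, possibly infinite, fan. We give a short proof based on one observation. To any finite order, the regions cut out by the walls are convex, and they remain convex if we erase all walls whose hyperplanes pass through a given point. We also show by example that the normalization of the diagram made at the start of Reading's proof must be regarded as part of the definition of the fan.

## 1. Introduction

A *rampart* of a scattering diagram $\mathfrak D$ is the union of its walls in a given hyperplane. Two points belong to the same *class* if they are joined by a path along which the set of ramparts containing the moving point is constant. The collection $\operatorname{Fan}(\mathfrak D)$ consists of the closures of the classes and their faces. The main theorem of Reading's paper [R1, Theorem 3.1] says that $\operatorname{Fan}(\mathfrak D)$ is a complete fan when $\mathfrak D$ is consistent and has minimal support.

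**Previous proofs.** Reading works directly with classes of every dimension. His proof uses:

- a lemma on boundaries of ramparts (Lemma 2.11);
- a consistency theorem for paths inside subspaces (Proposition 3.6);
- two long perturbation arguments for segments lying inside walls (Propositions 3.5 and 3.12);
- a theorem on limits of fans (Propositions 3.8 and 3.10).

Mou [M, Theorem 2.19] constructs a canonical cone complex for consistent diagrams over any graded Lie algebra with finitely many nonzero graded pieces. His treatment is built on the Kontsevich–Soibelman factorization $g=g_+g_0g_-$, its functoriality along the faces of a hyperplane arrangement, and the classification of consistent diagrams by group elements [KS]. For wall-and-chamber structures of module categories, Asai and Iyama [AI] and Treffinger [T] obtain related finite fans using torsion pairs.

**What is new.** Our proof uses consistency once, on a single closed polygon, to obtain the convexity statement of the abstract (Lemma 1). The rest is elementary convex geometry of full-dimensional chambers. We never take a path-ordered product along a path inside a wall, and we need neither the factorization nor the classification. Infinite diagrams require no separate limit theorem, because each class closure turns out to be an intersection of chambers. The proof works over any $N^+$-graded Lie algebra in characteristic zero.

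Two ingredients have precedents. The lowest-degree argument in Lemma 1 is a variant of [R1, Lemmas 2.9 and 2.10], and the erasure of walls appears, for paths inside a subspace, in [R1, Proposition 3.6]. Lemma 3 is the classical argument that a facet-to-facet tiling is face-to-face; see [GR] and [R2, Theorem 1.2]. Both lemmas are proved in full here, and no result of [R1] is used.

**The normalization.** Reading treats $\operatorname{Fan}(\mathfrak D)$ as an invariant of the equivalence class of $\mathfrak D$. His proof begins by replacing $\mathfrak D$ with an equivalent diagram all of whose truncations have minimal support. We call such a diagram *normalized*. We prove the theorem for every consistent diagram, with the fan computed from any normalized representative. Section 5, which is not part of the proof, shows that this replacement is necessary: for an arbitrary representative with minimal support, the literal statement is false.

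## 2. Definitions and statement

Let $E=\mathbb R^r$ (the space $V^*$ of [R1]) and $N^+=\mathbb Z_{\ge0}^r\setminus\{0\}$. The *degree* $|m|$ of $m\in N^+$ is the sum of its coordinates. The letter $H$ always denotes a hyperplane $n^\perp\subset E$ with $n\in N^+$ primitive. As in [GHKK], a point is *general* if it lies in at most one rational hyperplane.

A *face* of a convex set $C$ is a convex subset $F$ that contains every segment in $C$ whose relative interior meets $F$. A face of a face is a face, and nonempty faces of closed convex cones are closed convex cones. A *fan* is a collection of closed convex cones, closed under taking nonempty faces, in which any two cones meet in a face of each. It is *complete* if it covers $E$.

### Scattering diagrams

Let $\Bbbk$ be a field of characteristic zero. Let $\Bbbk[[\zeta]]$ be the power series ring in $\zeta_1,\dots,\zeta_r$ and finitely many further ("frozen") variables, with maximal ideal $\mathfrak m$. The initial data of [GHKK, R1] supply:

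- a rational skew form $\{\cdot,\cdot\}$ on $\mathbb Z^r$;
- for each variable $\zeta_i$, a rational linear form $v_i$ on $\mathbb Z^r$, such that $\bigcap_i\ker v_i=0$ and $v_i=\{e_i,\cdot\}$ for $i\le r$;
- for each primitive $n\in N^+$, a positive integer $\kappa_n$.

A *wall* is a pair $(\mathfrak d,f)$, where $\mathfrak d\subset n^\perp$ is a closed rational polyhedral cone of dimension $r-1$, and $f\ne1$ is a power series in $\zeta^n$ with constant term $1$. Crossing it from the side $\langle\cdot,n\rangle>0$ acts by the automorphism
$$\zeta_i\longmapsto \zeta_i\,f^{\kappa_n v_i(n)}. \tag{1}$$
Crossing it the other way acts by the inverse.

A *scattering diagram* $\mathfrak D$ is a collection of walls such that each truncation
$$\mathfrak D_k=\{(\mathfrak d,f)\in\mathfrak D: f\not\equiv1 \bmod \mathfrak m^{k+1}\},\qquad k\ge1,$$
is finite. The *path-ordered product* along a generic path is the limit, as $k\to\infty$, of the composite of its crossings with the walls of $\mathfrak D_k$. The diagram is *consistent* if this product depends only on the endpoints of the path.

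We need only polygonal paths. Call one *generic* if its vertices lie in no rational hyperplane and its edges miss every rational subspace of codimension two. Such a path is generic in the sense of [R1]. These conditions exclude a measure-zero set of vertex tuples, so any polygonal path can be made generic by an arbitrarily small move of its vertices.

### The two properties we use

As in [GHKK, §1.1], define nonzero derivations $X_m$, for $m\in N^+$, by $X_m(\zeta_i)=v_i(m)\zeta^m\zeta_i$. They satisfy $[X_a,X_b]=\{b,a\}X_{a+b}$. Put
$$\mathfrak g_m=\Bbbk X_m,\qquad \mathfrak g=\prod_{m\in N^+}\mathfrak g_m,\qquad G=\exp\mathfrak g .$$
Working *to order $k$* means working modulo all $\mathfrak g_m$ with $|m|>k$. If $\log f=\sum_\ell c_\ell\zeta^{\ell n}$, then (1) is the element $\exp\sum_\ell(\kappa_nc_\ell/\ell)X_{\ell n}$ of $G$.

For a general point $x\in H=n^\perp$, let $f_x$ be the product of the functions on the walls through $x$. Let
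$$\theta_x\in\exp\prod_{\ell\ge1}\mathfrak g_{\ell n}$$
be the corresponding automorphism (1). It is trivial to order $k$ exactly when $f_x\equiv1\bmod\mathfrak m^{k+1}$. Define
$$R_H^k=\overline{\{x\in H\text{ general}:\ \theta_x\text{ is nontrivial to order }k\}},\qquad R_H=\bigcup_{k\ge1}R^k_H .$$

For fixed $k$, only finitely many $R_H^k$ are nonempty. The spans of the facets of the walls of $\mathfrak D_k$ in $H$ cut $H$ into finitely many relatively open *pieces*. Every general point of $H$ lies in a piece, and $\theta_x$ is constant to order $k$ on each piece. Hence:

**(P1)** $R_H^k$ is a finite union of closed cones of dimension $r-1$, each the closure of a piece. A general point $x\in H$ lies in $R_H^k$ if and only if $\theta_x$ is nontrivial to order $k$.

Consistency gives:

**(P2)** To each order, the ordered product of the elements $\theta_x^{\pm1}$ around a closed generic polygon is trivial.

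A *chamber of order $k$* is the closure of a connected component of $E\setminus\bigcup_HR_H^k$. Each component contains a region of the finite arrangement $\{m^\perp:|m|\le k\}$. So there are finitely many chambers of order $k$, and they cover $E$. They are invariant under positive scaling. A *chamber* is a chamber of any order.

**Theorem.** *Let $\mathfrak D$ be a consistent scattering diagram. Write $x\sim y$ if $x$ and $y$ are joined by a path $\gamma$ for which the set $\{H:\gamma(t)\in R_H\}$ is independent of $t$. Let $\sigma(x)$ be the intersection of all chambers containing $x$.*

1. *We have $x\sim y$ if and only if $x$ and $y$ lie in exactly the same chambers.*
2. *The $\sim$-class of $x$ is convex, and its closure is $\sigma(x)$.*
3. *The cones $\sigma(x)$ and their faces form a complete fan.*

In Section 4 we check that the nonempty $R_H$ are the ramparts of every normalized representative of $\mathfrak D$. Thus the fan in (3) is Reading's scattering fan.

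## 3. Proof of the theorem

Fix $k$ in the following three lemmas.

**Lemma 1.** *For every $u\in E$, each connected component of*
$$E\setminus\bigcup_{H\not\ni u}R_H^k$$
*is convex.*

*Proof.* Call $H$ *kept* if $u\notin H$. Let $p,q$ lie in a component $O$, and suppose that $[p,q]$ meets $R_H^k$ for some kept $H$. Since $O$ is open and connected, we can complete $[p,q]$ to a closed polygon by a return path in $O$. Small moves of the vertices keep the return path in $O$. By (P1), one such move makes $[p,q]$ cross $H$ transversally at a point interior to $R_H^k$ in $H$. This is an open condition, so a second move makes the polygon generic as well.

Let $x_1,\dots,x_s$ be the points where the polygon meets the sets $R_H^k$ with $H$ kept. Then $s\ge1$. These points all lie on the segment $[p,q]$, so they lie on *distinct* hyperplanes. Let $d\le k$ be the least degree of a nonzero term in any $\log\theta_{x_j}$, and work to order $d$.

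The crossing at $x_j$ now contributes a factor $\exp\xi_j$, where $\xi_j$ is either zero or a nonzero element of some $\mathfrak g_{m_j}$, with $|m_j|=d$ and $x_j\in m_j^\perp$. Not all $\xi_j$ are zero. To order $d$, these factors are central. Every other nontrivial factor comes from a hyperplane containing $u$, so it lies in the subgroup $\exp\mathfrak g^u$, where $\mathfrak g^u$ is the subalgebra $\prod_{\langle u,m\rangle=0}\mathfrak g_m$. By (P2),
$$\xi_1+\dots+\xi_s\in\mathfrak g^u .$$
This is impossible, because the $m_j$ are distinct and none is orthogonal to $u$. ∎

The point $u=(1,\dots,1)$ lies in no $H$. So the components of $E\setminus\bigcup_HR_H^k$ are convex, and **every chamber is a closed convex cone**.

**Lemma 2.** *A general point $z\in R_H^k$ lies in exactly two chambers $C,C'$ of order $k$. They lie on opposite sides of $H$, and*
$$C\cap H=C'\cap H\subset R_H^k .$$

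*Proof.* Apply Lemma 1 with $u=z$, which erases only $R_H^k$. The component $O$ containing $z$ is open and convex, and $H$ cuts it into two open convex halves $O^+$ and $O^-$.

If some point of $O\cap H$ were outside $R_H^k$, then $O^+$ and $O^-$ would lie in one component of $E\setminus\bigcup_{H'}R^k_{H'}$. That component is convex, so it would contain $z$, which is absurd. Hence $O\cap H\subset R_H^k$. It follows that $O^+$ and $O^-$ are themselves components, and their closures are the only chambers of order $k$ containing $z$. Both closures meet $H$ in $\overline{O\cap H}$, since $[z,y)\subset O\cap H$ for every $y\in\overline O\cap H$. ∎

Call such chambers $C,C'$ *adjacent across $H$*. There are finitely many such pairs, and general points are dense in $R_H^k$. Therefore
$$R_H^k=\bigcup\,\{C\cap C':\ C,C'\text{ of order }k\text{ adjacent across }H\}. \tag{2}$$

**Lemma 3.** *Let $C,C'$ be chambers of order $k$, and let $x\in C\cap C'$. There are hyperplanes $H_1,\dots,H_s$, with $s\ge0$ and $x\in R^k_{H_i}$ for all $i$, such that $C\cap H_1\cap\dots\cap H_s$ is a face of $C$ contained in $C'$.*

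*Proof.* Take a ball about $x$ that meets only those $R_H^k$ which contain $x$. In it, take a generic segment from the interior of $C$ to the interior of $C'$. This segment passes through chambers $C=C_0,\dots,C_s=C'$, where $C_{i-1}$ and $C_i$ are adjacent across a hyperplane $H_i$ with $x\in R^k_{H_i}$.

Put $F_0=C$ and $F_i=F_{i-1}\cap H_i$. Suppose inductively that $F_{i-1}\subset C_{i-1}$. By Lemma 2, $F_{i-1}$ lies on one side of $H_i$, so $F_i$ is a face of $F_{i-1}$. By the same lemma, $F_i\subset C_{i-1}\cap H_i\subset C_i$. Thus $F_s$ is a face of $C$ contained in $C'$. ∎

**Proof of the Theorem.** We first note:

> $(*)$ If a segment in $\sigma(x)$ has a relative interior point $w$ in a chamber $C'$, then the whole segment lies in $C'$.

Indeed, choose a chamber $C\ni x$ of the same order as $C'$. The segment lies in $C$, and Lemma 3 gives a face of $C$ that contains $w$ and is contained in $C'$.

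*The fan.* The sets $\sigma(x)$ are closed convex cones that cover $E$. Let $F$ be a face of $\sigma(x)$ and $F'$ a face of $\sigma(y)$. A segment in $F$ whose relative interior meets $F'$ lies in $\sigma(y)$ by $(*)$, and hence lies in $F'$. So $F\cap F'$ is a face of $F$, and by symmetry a face of $F'$. This proves (3).

*The closures.* Let $K(x)\subset\sigma(x)$ be the set of points lying in exactly the same chambers as $x$. Take $y\in\sigma(x)$ and $w$ in the open segment $(x,y)$. A chamber containing $x$ contains $w$ by convexity, and a chamber containing $w$ contains $x$ by $(*)$. Hence $[x,y)\subset K(x)$. It follows that $\overline{K(x)}=\sigma(x)$. Since $x$ may be replaced by any point of $K(x)$, it also follows that $K(x)$ is convex.

*The classes.* It remains to show that $K(x)$ is the $\sim$-class of $x$. By equation (2), all points of $K(x)$ lie in the same sets $R_H$. Since $K(x)$ is convex, it lies in one class.

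Conversely, let $\Gamma$ be the image of a path as in the definition of $\sim$, and let $C'$ be a chamber, of order $k$ say. The set $\Gamma\cap C'$ is closed in $\Gamma$. To see that it is open, let $w\in\Gamma\cap C'$. There are finitely many chambers of order $k$, so every $y\in\Gamma$ close enough to $w$ lies in a chamber $C$ of order $k$ containing $w$. Apply Lemma 3 to $C,C'$ at $w$. Since $w\in R_{H_i}$ and $w,y\in\Gamma$, we have $y\in R_{H_i}\subset H_i$ for every $i$. Thus
$$y\in C\cap H_1\cap\dots\cap H_s\subset C'.$$
As $\Gamma$ is connected, it is either contained in $C'$ or disjoint from it. So all points of $\Gamma$ lie in the same chambers. This proves statements (1) and (2). ∎

**Remark.** This section used only (P1), (P2) and the relation $[\mathfrak g_a,\mathfrak g_b]\subset\mathfrak g_{a+b}$. The Theorem therefore holds over any $N^+$-graded Lie algebra in characteristic zero, including those used for quantum and Hall algebra scattering diagrams.

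## 4. Comparison with Reading's formulation

Two diagrams are *equivalent* if they have the same path-ordered products. This holds if and only if they have the same $f_x$ at all general points [GHKK, Lemma 1.9], and likewise modulo $\mathfrak m^{k+1}$. In particular, the sets $R_H^k$ depend only on the equivalence class.

The *support* of a diagram is the union of its walls. It is *minimal* if no equivalent diagram has strictly smaller support. A diagram is *normalized* if each truncation $\mathfrak D_k$ has minimal support as a diagram modulo $\mathfrak m^{k+1}$.

**Proposition.** *Every scattering diagram is equivalent to a normalized one. A normalized diagram has minimal support, and the union of its walls in $H$ is $R_H$.*

*Proof.* In any diagram equivalent to $\mathfrak D$ modulo $\mathfrak m^{k+1}$, finitely many walls in $H$ cover the general points of $R_H^k$. These walls are closed, so they cover $R_H^k$.

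This lower bound is attained for all $k$ at once. For $m\in N^+$, the coefficient $c$ of $\zeta^m$ in $\log f_x$ is constant on each piece $P$ of $m^\perp$ for $k=|m|$. Take a wall $(\overline P,\exp(c\zeta^m))$ for each $m$ and $P$ with $c\ne0$. The resulting diagram has the same $f_x$ as $\mathfrak D$, and its $k$th truncation has support $\bigcup_HR_H^k$. It is therefore normalized.

Now let $\mathfrak D$ be any normalized diagram. By the two preceding paragraphs, $\mathfrak D_k$ has support $\bigcup_HR_H^k$. A general point of a wall $\mathfrak d\subset H$ of $\mathfrak D_k$ lies in no other rational hyperplane, so it lies in $R_H^k$. Taking closures gives $\mathfrak d\subset R_H^k$. Hence the walls of $\mathfrak D$ in $H$ have union $R_H$, and the lower bound shows that the support of $\mathfrak D$ is minimal. ∎

Combining the Proposition with the Theorem gives Reading's result.

**Corollary** ([R1, Theorem 3.1]). *For a consistent scattering diagram $\mathfrak D$, the collection $\operatorname{Fan}(\mathfrak D)$, computed from any normalized representative, is a complete fan. It does not depend on the representative chosen.*

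If $\mathfrak D$ merely has minimal support, the same argument shows that its rampart in $H$ lies between $R_H$ and $\overline{R_H}$. So no normalization is needed when the $R_H$ are closed, for instance when $\mathfrak D$ is finite. In general it is needed, as we now show.

## 5. The normalization cannot be omitted

We construct a consistent diagram with minimal support whose own ramparts do not define a fan. Only here do we use the following theorem of Kontsevich and Soibelman ([KS, Theorem 2.1.6]; see [GHKK, Theorem 1.17] and its proof).

> For $g\in G$ and $x\in E$, there is a unique factorization $g=g^x_+g^x_0g^x_-$ in which the logarithms of the three factors involve only those $\mathfrak g_m$ with $\langle x,m\rangle$ positive, zero and negative, respectively. There is a consistent diagram with $\theta_x=g_0^x$ at all general points $x$.

Take $r=4$, $\Bbbk=\mathbb R$ and $\{m,m'\}=m_1m_3'-m_3m_1'$, with principal coefficients as the frozen data. Put $n=(1,1,1,0)$ and $H=n^\perp$. For $j\ge1$ put
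$$a_j=(j+1,2j,j,0),\qquad b_j=(j-1,0,j,0).$$
Then $a_j+b_j=2jn$ and $\{a_j,b_j\}=2j$. For $x\in H$ we have
$$\langle x,a_j\rangle=-\langle x,b_j\rangle=x_1+jx_2 .$$
Choose real numbers $c_1,c_2,\dots$ algebraically independent over $\mathbb Q$. Let $\mathfrak D$ be a normalized consistent diagram associated with
$$g=\exp\Big(\sum_jc_jX_{a_j}\Big)\,\exp(X_{e_2})\,\exp\Big(\sum_jc_jX_{b_j}\Big).$$
It has the following four properties.

**(a)** *Every rampart contains the line $L=\mathbb R(0,0,0,1)$.* This holds because $g_0^x$ does not depend on $x_4$.

**(b)** *The whole hyperplanes $e_2^\perp$ and $e_3^\perp$ are ramparts.* This holds because $\log g=X_{e_2}+c_1X_{e_3}$ to order $1$.

**(c)** *The half-plane $P=\{(s,0,-s,t):s>0\}$ meets no rampart except $e_2^\perp$.* Fix $k$. For $x$ near a point of $P$, we have $\langle x,a_j\rangle>0>\langle x,b_j\rangle$ for all $j\le k$. So $g_0^x$ is trivial to order $k$ unless $x_2=0$.

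**(d)** *$R_H$ contains $H\cap\{x_2<0\}$.* It suffices to show that $R_H^{6j}$ contains every general $x\in H$ with $x_1+jx_2<0$. The factorization is computed degree by degree from the Baker–Campbell–Hausdorff formula. Hence the coefficient of $X_{2jn}$ in $\log g_0^x$ is a polynomial in the $c_i$ over $\mathbb Q$. Specialize to $c_j=1$ and $c_i=0$ for $i\ne j$. The central factor $\exp X_{e_2}$ does not affect $g_0^x$, since $x_2\neq0$. To order $6j$, the remaining product factors at $x$ as
$$\exp(X_{a_j})\exp(X_{b_j})=\exp(X_{b_j})\,\exp(-2jX_{2jn})\,\exp(X_{a_j}).$$
So the polynomial is nonzero, and therefore so is its value at the algebraically independent $c_i$.

Now let $\mathfrak d=H\cap\{x_2\le0,\ x_4\ge0\}$. By (b) and (d), this cone lies in the support of $\mathfrak D$. Form $\mathfrak D'$ by adding the two cancelling walls
$$(\mathfrak d,\,1+\zeta^n)\qquad\text{and}\qquad(\mathfrak d,\,(1+\zeta^n)^{-1}).$$
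Then $\mathfrak D'$ is equivalent to $\mathfrak D$ and has the same support. It is therefore consistent and has minimal support. Its rampart in $H$ is $R_H\cup\mathfrak d$, and its other ramparts are those of $\mathfrak D$.

Consider the classes defined by the ramparts of $\mathfrak D'$. By (a) and (b), the line $L=H\cap e_2^\perp\cap e_3^\perp$ is a class. By (c), the points of
$$Q=\{(s,0,-s,t):s>0,\ t\ge0\}$$
lie in exactly two ramparts, $e_2^\perp$ and $R_H\cup\mathfrak d$. A path that starts in $Q$ and keeps this set of ramparts stays in the plane $H\cap e_2^\perp$ and avoids both $L$ and $P\setminus Q$. So $Q$ is also a class. But $\overline Q\cap L$ is a half-line, which is not a face of $L$. Hence the closures of these classes do not belong to a common fan.
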